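# A short proof of global existence for nonlocal adhesive contact with thermal effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonfanti, Colturato and Rossi proved the global existence of weak energy solutions, with strictly positive temperatures, for a thermoviscoelastic body in nonlocal adhesive contact with a rigid support. Their proof uses five nested approximations. We give a proof that uses one: the heat source and the initial temperature are capped at a level $n$, and everything else is left unchanged.

## 1. Introduction

**Previous results.** The model was derived in [2], and its isothermal version was analysed in [3]. The best known existence result is Theorem 1 of Bonfanti, Colturato and Rossi [1]. It gives global weak solutions that satisfy the energy balance and have temperatures bounded away from zero, for any heat conductivity growing like $\theta^\mu$ with $\mu>1$.

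The proof in [1] combines an implicit time discretization, two truncations, higher-order viscosities and Yosida regularizations. Five parameters are then removed in turn. Positivity is obtained from $L^p$ estimates of $1/\theta$ as $p\to\infty$, because comparison arguments are considered there to fail for the nonlocal terms. I know of no other proof. The recent papers [11, 12] on existence and positivity in thermoviscoelasticity concern systems without adhesive contact.

**What is new.** We prove the same theorem, using no result of [1], from three observations.

1. For a given temperature, the two mechanical equations form one gradient flow in a Hilbert space. The adhesive energy is a continuous polynomial on that space, so the mechanics needs no regularization.
2. Comparison does work, provided the bulk and surface temperatures are compared with the *same* spatially constant barrier. After the source is capped, this gives bounded positive solutions by Schauder's theorem and linear parabolic theory.
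3. The heat exchange terms have a good sign against every nonnegative nondecreasing function of the temperature. One inequality therefore gives all temperature estimates, for all $\mu>1$ at once.

The proof also gives a little more than [1]. The lower bound is explicit, the heat sources need only be integrable, and the load need only be square integrable in time. The heat flux is identified as $\alpha(\theta)\nabla\theta$, which was left open in a remark in [1, §6.1].

**Borrowed ideas.** Testing with $1-(1+\theta)^{-p}$ is a form of the Boccardo–Gallouët method [4], used in thermoviscoelasticity in [5]. Its combination with a growing conductivity and interpolation follows [1, 6, 7]. The barrier equation $y'=-\kappa y^2$ is used for local problems in [6, 7]. Fixed-point arguments for such systems appear in [8, 9]. Deriving strong convergence of the rates from an energy identity is standard and is also done in [1].

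## 2. The theorem

### Hypotheses

Fix $T>0$.

**(H1)** $\Omega\subset\mathbb R^3$ is a bounded Lipschitz domain with outer normal $\nu$. The sets $\Gamma_D,\Gamma\subset\partial\Omega$ are disjoint, relatively open and of positive area. The contact surface $\Gamma$ is flat and is identified with a Lipschitz open subset of $\mathbb R^2$. We set $U=\{\mathbf v\in H^1(\Omega;\mathbb R^3):\mathbf v=0\text{ on }\Gamma_D\}$.

**(H2)** The tensors $\mathbb E,\mathbb V$ are bounded and measurable, have the usual symmetries, and are uniformly positive definite on symmetric matrices. We write $\mathsf e(\mathbf u,\mathbf v)=\int_\Omega\mathbb E\varepsilon(\mathbf u):\varepsilon(\mathbf v)$ and $\mathsf v(\mathbf u,\mathbf v)=\int_\Omega\mathbb V\varepsilon(\mathbf u):\varepsilon(\mathbf v)$.

**(H3)** $\hat\eta,\hat\beta:\mathbb R\to[0,\infty]$ are convex and lower semicontinuous, they vanish at $0$, and $\operatorname{dom}\hat\beta\subset[0,1]$. We set $\beta=\partial\hat\beta$.

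**(H4)** $j\in L^\infty(\Gamma\times\Gamma)$ is symmetric and nonnegative, and $Jw(x)=\int_\Gamma j(x,y)w(y)\,dy$. The function $k\ge0$ is continuous. The functions $\gamma,\lambda$ are in $C^1(\mathbb R)$, with $\gamma'$ Lipschitz and $\lambda'$ bounded.

**(H5)** $\alpha$ is continuous and $c_0(1+s^\mu)\le\alpha(s)\le c_1(1+s^\mu)$ for $s\ge0$, where $c_0,c_1>0$ and $\mu>1$. We set $\hat\alpha(s)=\int_0^s\alpha$.

**(H6)** The sources $h\in L^1(\Omega\times(0,T))$ and $\ell\in L^1(\Gamma\times(0,T))$ are nonnegative, and $F\in L^2(0,T;U^*)$. The initial temperatures $\theta_b^0\in L^1(\Omega)$ and $\theta_s^0\in L^1(\Gamma)$ are bounded below by a constant $a>0$. Finally, $\mathbf u_0\in U$ and $\chi_0\in H^1(\Gamma)$, with $\hat\eta(\mathbf u_0\cdot\nu),\hat\beta(\chi_0)\in L^1(\Gamma)$.

These hypotheses follow from those of [1] once three tacit assumptions of that paper are made explicit.

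- Continuity of $k$ is used in its limit passages [1, §§5.2, 6.1].
- Regularity of $\Gamma$ is used for the Sobolev embeddings and for the $H^2$ estimate for the Neumann Laplacian [1, §3.3.5]. That estimate holds, for example, if $\Gamma$ is convex or $C^{1,1}$. We need it only for the conclusion $\chi\in L^2(0,T;H^2(\Gamma))$.
- The equations contain $\lambda'$, while $\lambda$ is only declared to be Lipschitz and semiconcave. A differentiable semiconcave function is $C^1$. Section 7 covers nondifferentiable $\lambda$ as well.

### Notation and equations

Let $X=\Omega\sqcup\Gamma$ be the disjoint union, carrying volume on $\Omega$ and area on $\Gamma$. A function on $X$ is a pair $\varphi=(\varphi_b,\varphi_s)$. In integrals over $\Gamma$, $\varphi_b$ means its trace. We write $\|\cdot\|_p$ for spatial $L^p$ norms, $X_T=X\times(0,T)$, $\Gamma_T=\Gamma\times(0,T)$, and
$$V=H^1(\Omega)\times H^1(\Gamma),\qquad W_\delta=W^{1,3+\delta}(\Omega)\times W^{1,2+\delta}(\Gamma)\quad(\delta>0).$$
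The temperature is the pair $\theta=(\theta_b,\theta_s)$, and $\theta^0=(\theta_b^0,\theta_s^0)$.

Let $Y=H^{1/2}_{00,\Gamma_D}(\Gamma;\mathbb R^3)$ be the space of traces of $U$ on $\Gamma$, with the quotient norm. For $\mathbf y\in Y$ put $I(\mathbf y)=\int_\Gamma\hat\eta(\mathbf y\cdot\nu)$. Let $A$ be the Neumann operator, $\langle A\chi,\psi\rangle=\int_\Gamma\nabla\chi\cdot\nabla\psi$.

The mechanical unknown $z=(\mathbf u,\chi)$, with initial value $z_0=(\mathbf u_0,\chi_0)$, must satisfy, for all $\mathbf v\in U$,
$$\mathsf v(\mathbf u_t,\mathbf v)+\mathsf e(\mathbf u,\mathbf v)+\int_\Omega\theta_b\operatorname{div}\mathbf v+\int_\Gamma\chi(1+J\chi)\,\mathbf u\cdot\mathbf v+\langle\zeta,\mathbf v\rangle=\langle F,\mathbf v\rangle,\qquad\zeta\in\partial I(\mathbf u|_\Gamma),\tag{1}$$
$$\chi_t+A\chi+\xi+\gamma'(\chi)+\lambda'(\chi)\theta_s=-\tfrac12\big(|\mathbf u|^2+|\mathbf u|^2J\chi+J(\chi|\mathbf u|^2)\big),\qquad\xi\in\beta(\chi).\tag{2}$$

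The bulk and surface heat equations are the cases $\varphi_s=0$ and $\varphi_b=0$ of
$$\langle\theta_t,\varphi\rangle+\int_X\alpha(\theta)\nabla\theta\cdot\nabla\varphi+\langle B(\chi,\theta),\varphi\rangle=\int_XR(\theta,z)\,\varphi.\tag{3}$$
The source is $R(\theta,z)=f+D+\theta d$, where
$$f=(h,\ell),\qquad D=\big(\mathbb V\varepsilon(\mathbf u_t):\varepsilon(\mathbf u_t),\ \chi_t^2\big),\qquad d=\big(\operatorname{div}\mathbf u_t,\ \lambda'(\chi)\chi_t\big).$$
There is $\kappa>0$, depending only on $\mathbb V$ and $\sup|\lambda'|$, such that $d^2\le4\kappa D$. Hence
$$R(\theta,z)\ge-\kappa\theta^2.\tag{4}$$

The exchange term is $\langle B(\chi,\theta),\varphi\rangle=\int_\Gamma(B_b\varphi_b+B_s\varphi_s)$, where
$$B_b(x)=\theta_b(x)\Big[k(\chi(x))\big(\theta_b(x)-\theta_s(x)\big)+\int_\Gamma j(x,y)\chi(x)\chi(y)\big(\theta_b(x)-\theta_s(y)\big)\,dy\Big]\tag{5}$$
and $B_s$ is obtained by interchanging $b$ and $s$. For $0\le\chi\le1$, define a nonnegative measure on $\Gamma\times\Gamma$ by
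$$d\pi_\chi=k(\chi(x))\,\delta_x(dy)\,dx+j(x,y)\chi(x)\chi(y)\,dx\,dy.$$
By the symmetry of $j$,
$$\langle B(\chi,\theta),\varphi\rangle=\iint\big(\theta_b(x)-\theta_s(y)\big)\big(\theta_b(x)\varphi_b(x)-\theta_s(y)\varphi_s(y)\big)\,d\pi_\chi.\tag{6}$$

The mechanical energy is $E=\Psi+G$, where
$$\Psi(z)=I(\mathbf u|_\Gamma)+\int_\Gamma\Big(\tfrac12|\nabla\chi|^2+\hat\beta(\chi)\Big),\qquad G(z)=\tfrac12\mathsf e(\mathbf u,\mathbf u)+\int_\Gamma\Big(\tfrac12\chi(1+J\chi)|\mathbf u|^2+\gamma(\chi)\Big).$$

**Theorem.** *Under (H1)–(H6) there exist $\theta$, $z=(\mathbf u,\chi)$, $\zeta$ and $\xi$ with the following properties, for every $\delta>0$.*

**(a)** *They have the regularity*
$$\theta\in L^2(0,T;V)\cap L^\infty(0,T;L^1(X))\cap W^{1,1}(0,T;W_\delta^*),$$
$$\hat\alpha(\theta)\in L^1\big(0,T;W^{1,\frac{3+\delta}{2+\delta}}(\Omega)\times W^{1,\frac{2+\delta}{1+\delta}}(\Gamma)\big),\qquad\nabla\hat\alpha(\theta)=\alpha(\theta)\nabla\theta,$$
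$$\mathbf u\in H^1(0,T;U),\qquad\chi\in L^\infty(0,T;H^1(\Gamma))\cap H^1(0,T;L^2(\Gamma)),$$
$$\zeta\in L^2(0,T;Y^*),\qquad A\chi,\ \xi\in L^2(\Gamma_T).$$
*In particular, the Neumann $H^2$ estimate on $\Gamma$ gives $\chi\in L^2(0,T;H^2(\Gamma))$. The map $\theta:[0,T]\to L^1(X)$ is weakly continuous.*

**(b)** *We have $\theta(0)=\theta^0$ and $z(0)=z_0$. For a.e. $t$, (1) holds for all $\mathbf v\in U$, (2) holds a.e. on $\Gamma$, and (3) holds for all $\varphi\in W_\delta$.*

**(c)** *We have $\theta\ge a/(1+\kappa at)$ a.e. in $X_T$.*

**(d)** *For all $0\le t_1\le t_2\le T$,*
$$\Big[\int_X\theta+E(z)\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\iint\big(\theta_b(x)-\theta_s(y)\big)^2\,d\pi_\chi\,dt=\int_{t_1}^{t_2}\Big(\int_Xf+\langle F,\mathbf u_t\rangle\Big)dt.$$

This contains [1, Theorem 1], with the auxiliary coefficient $\sigma$ of that theorem identically equal to $1$.

### Standard tools

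Besides textbook facts on Sobolev spaces and the theorems of Schauder and Dunford–Pettis, we use the following.

**(T1)** [10, Lemma 3.3, Theorem 3.6, Proposition 3.12]. Let $\Psi$ be proper, convex and lower semicontinuous on a Hilbert space $H$. Let $N:H\to H$ be Lipschitz, $z_0\in\operatorname{dom}\Psi$ and $g\in L^2(0,T;H)$. Then $z'+\partial\Psi(z)+N(z)\ni g$, $z(0)=z_0$, has a solution in $H^1(0,T;H)$. If $z\in H^1(0,T;H)$, $y\in L^2(0,T;H)$ and $y\in\partial\Psi(z)$ a.e., then $\Psi(z)$ is absolutely continuous with derivative $(y,z')_H$.

**(T2)** [13, Chapter 3]. Let $c$ be measurable on $X_T$ and lie between two positive constants, and let $L\in L^2(0,T;V^*)$. The problem $\langle\theta_t,\varphi\rangle+\int_Xc\nabla\theta\cdot\nabla\varphi=\langle L,\varphi\rangle$ for all $\varphi\in V$, with $\theta(0)\in L^2(X)$ given, has a unique solution in
$$\mathcal W=L^2(0,T;V)\cap H^1(0,T;V^*).$$
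Its norm is bounded in terms of the two constants and the norms of the data. We also use the usual chain rule: $\langle\theta_t,\phi(\theta)\rangle=\frac d{dt}\int_X\Phi(\theta)$ if $\theta\in\mathcal W$ and $\phi=\Phi'$ is Lipschitz.

**(T3)** [14, Corollary 4]. Let $X_0\Subset X_1\subset X_2$ be Banach spaces. A bounded set in $L^2(0,T;X_0)$ whose time derivatives are bounded in $L^1(0,T;X_2)$ is relatively compact in $L^2(0,T;X_1)$.

For temperatures we apply (T3) with $X_0=V$ and $X_1=V_0:=H^{3/4}(\Omega)\times L^2(\Gamma)$. Convergence in $V_0$ implies convergence of the bulk traces in $L^2(\Gamma)$.

## 3. The mechanical equations

By Korn's inequality, $H=U\times L^2(\Gamma)$ is a Hilbert space with norm $\|z\|_H^2=\mathsf v(\mathbf u,\mathbf u)+\|\chi\|_2^2$. Set $\Psi=+\infty$ when $\chi\notin H^1(\Gamma)$. Then $\Psi$ is proper, convex and lower semicontinuous on $H$.

The trace $U\to L^4(\Gamma)$ and the operator $J:L^2(\Gamma)\to L^\infty(\Gamma)$ are bounded. So $\int_\Gamma\chi\,\mathbf u\cdot\mathbf v$ and $\int_\Gamma\chi\,(J\psi)\,\mathbf u\cdot\mathbf v$ are bounded multilinear forms in $\chi,\psi\in L^2(\Gamma)$ and $\mathbf u,\mathbf v\in U$. Since $\gamma'$ is Lipschitz, it follows that $G\in C^1(H)$ and that $\nabla G$ is Lipschitz on bounded sets.

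On $\operatorname{dom}\Psi$ we have $0\le\chi\le1$, and therefore
$$E(z)\ge c\big(\|z\|_H^2+\|\nabla\chi\|_2^2\big)-C.\tag{7}$$

**Lemma 1.** *For each $g\in L^2(0,T;H)$ the problem*
$$z'+\partial\Psi(z)+\nabla G(z)\ni g,\qquad z(0)=z_0,\tag{8}$$
*has a unique solution $z=S(g)\in H^1(0,T;H)$. For all $t\in[0,T]$,*
$$E(z(t))+\int_0^t\|z'\|_H^2=E(z_0)+\int_0^t(g,z')_H,\tag{9}$$
$$\|z(t)\|_H^2+\|\nabla\chi(t)\|_2^2+\int_0^t\|z'\|_H^2\le C\Big(1+\int_0^t\|g\|_H^2\Big).\tag{10}$$
*The map $S:L^2(0,T;H)\to H^1(0,T;H)$ is continuous for the norm topologies.*

*Proof.* Every solution satisfies (9) by the chain rule in (T1). Then (10) follows from (7) and Young's inequality.

For existence, apply (T1) with $N=\nabla G\circ P$, where $P$ is the projection onto the ball of radius $K$ about $0$. The solution satisfies (8), and hence (10), as long as it stays in that ball. If $K^2$ exceeds the right side of (10) at $t=T$, it never reaches the boundary of the ball.

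Let $z_1,z_2$ be solutions for $g_1,g_2$. By (10) and the monotonicity of $\partial\Psi$,
$$\|z_1(t)-z_2(t)\|_H^2\le C\int_0^t\|z_1-z_2\|_H^2+2\int_0^t(g_1-g_2,z_1-z_2)_H,\tag{11}$$
with $C$ uniform for bounded $g_1,g_2$. Gronwall's lemma gives uniqueness. It also shows that $g_m\to g$ implies $z_m\to z$ in $C([0,T];H)$. Then $z_m'\rightharpoonup z'$ in $L^2(0,T;H)$ by (10). By (9) and the lower semicontinuity of $E$,
$$\limsup_m\int_0^T\|z_m'\|_H^2\le E(z_0)-E(z(T))+\int_0^T(g,z')_H=\int_0^T\|z'\|_H^2.\tag{12}$$
Hence $z_m'\to z'$ strongly. ∎

For $\theta\in L^2(X_T)$ and $\tilde\chi\in L^2(\Gamma_T)$, define $g(\theta,\tilde\chi)\in L^2(0,T;H)$ by
$$\big(g(\theta,\tilde\chi),(\mathbf v,\psi)\big)_H=\langle F,\mathbf v\rangle-\int_\Omega\theta_b\operatorname{div}\mathbf v-\int_\Gamma\lambda'(\tilde\chi)\theta_s\psi.$$

**Lemma 2.** *Suppose that $z=(\mathbf u,\chi)$ satisfies $z=S(g(\theta,\chi))$. Then (1) and (2) hold with $\zeta\in L^2(0,T;Y^*)$ and $A\chi,\xi\in L^2(\Gamma_T)$. Moreover, for all $t$,*
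$$\int_0^t\!\!\int_XR(\theta,z)=E(z_0)-E(z(t))+\int_0^t\Big(\int_Xf+\langle F,\mathbf u_t\rangle\Big).\tag{13}$$

*Proof.* Identity (13) is (9), because $\|z'\|_H^2=\int_XD$ and $(g,z')_H=\langle F,\mathbf u_t\rangle-\int_X\theta d$.

By the symmetry of $j$,
$$\big(\nabla G(z),(\mathbf v,\psi)\big)_H=\mathsf e(\mathbf u,\mathbf v)+\int_\Gamma\chi(1+J\chi)\mathbf u\cdot\mathbf v+\int_\Gamma\Big[\gamma'(\chi)+\tfrac12\big(|\mathbf u|^2+|\mathbf u|^2J\chi+J(\chi|\mathbf u|^2)\big)\Big]\psi.$$
So (1) and (2) are the two components of (8), once we identify $(\mathbf y,y):=g-z'-\nabla G(z)$. This function lies in $L^2(0,T;H)$ and belongs to $\partial\Psi(z)$ for a.e. $t$. Fix such a $t$.

The functional $\mathsf v(\mathbf y,\cdot)$ is a subgradient of $\mathbf u\mapsto I(\mathbf u|_\Gamma)$. It therefore vanishes on functions with zero trace on $\Gamma$. So it defines an element $\zeta\in Y^*$ of the same norm, and $\zeta\in\partial I(\mathbf u|_\Gamma)$.

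Next, $y\in\partial\Psi_2(\chi)$, where $\Psi_2(\chi)=\int_\Gamma(\frac12|\nabla\chi|^2+\hat\beta(\chi))$. We recall the classical argument that splits $y$. Let $\beta_\rho$ be the Yosida approximation of $\beta$, and solve
$$\chi_\rho+A\chi_\rho+\beta_\rho(\chi_\rho)=\chi+y.$$
The three terms on the left have pairwise nonnegative $L^2$ products, so each has norm at most $\|\chi+y\|_2$. Along a sequence $\rho\to0$, the $\chi_\rho$ converge strongly in $L^2$ and the other two terms converge weakly. In the limit, $\chi^*+A\chi^*+\xi=\chi+y$ with $\xi\in\beta(\chi^*)$. Since $A\chi^*+\xi\in\partial\Psi_2(\chi^*)$, monotonicity gives $\chi^*=\chi$. Thus $y=A\chi+\xi$, and both terms have norm at most $\|\chi+y\|_2$. ∎

The next lemma serves both for the fixed point and for the final limit.

**Lemma 3.** *Let $(\theta_m,\tilde\chi_m)\to(\theta,\tilde\chi)$ in $Z:=L^2(0,T;V_0)\times L^2(\Gamma_T)$. Put $z_m=(\mathbf u_m,\chi_m)=S(g(\theta_m,\tilde\chi_m))$ and $z=(\mathbf u,\chi)=S(g(\theta,\tilde\chi))$. Then*
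$$z_m\to z\ \text{ in }H^1(0,T;H),\qquad R(\theta_m,z_m)\to R(\theta,z)\ \text{ in }L^1(X_T),\qquad B(\chi_m,\theta_m)\to B(\chi,\theta)\ \text{ in }L^1(\Gamma_T)^2.$$

*Proof.* Multiplication by a uniformly bounded sequence that converges in measure preserves strong $L^2$ convergence. Hence $g(\theta_m,\tilde\chi_m)\to g(\theta,\tilde\chi)$, and Lemma 1 gives $z_m\to z$. Consequently $D_m\to D$ in $L^1$ and $d_m\to d$ in $L^2$, which gives the convergence of $R$.

The bracket in (5) equals $k(\chi)(\theta_b-\theta_s)+\chi\big(\theta_bJ\chi-J(\chi\theta_s)\big)$. Since $0\le\chi_m\le1$, the corresponding brackets converge in $L^2(\Gamma_T)$, as do the factors in front of them. The same holds for $B_s$. ∎

## 4. The problem with a capped source

**Lemma 4.** *For every integer $n\ge a$ there exist $\theta\in\mathcal W$ and $z=(\mathbf u,\chi)=S(g(\theta,\chi))$ such that*
$$\langle\theta_t,\varphi\rangle+\int_X\alpha(\theta)\nabla\theta\cdot\nabla\varphi+\langle B(\chi,\theta),\varphi\rangle=\int_X\min\{R(\theta,z),n\}\,\varphi\quad(\varphi\in V),\qquad\theta(0)=\min\{\theta^0,n\},\tag{14}$$
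*and*
$$\underline\theta(t):=\frac a{1+\kappa at}\ \le\ \theta\ \le\ n(1+t)=:\overline\theta(t).$$

*Proof.* **The fixed point.** Given $(\tilde\theta,\tilde\chi)\in Z$, put
$$\tau=\max\{\underline\theta,\min\{\tilde\theta,\overline\theta\}\},\qquad z=(\mathbf u,\chi)=S(g(\tau,\tilde\chi)).$$
This truncation is continuous on $L^2(0,T;V_0)$, by dominated convergence in the Gagliardo seminorm, and it commutes with traces. Let $\theta\in\mathcal W$ solve the linear problem
$$\langle\theta_t,\varphi\rangle+\int_X\alpha(\tau)\nabla\theta\cdot\nabla\varphi+\langle B(\chi,\tau),\varphi\rangle=\int_X\min\{R(\tau,z),n\}\,\varphi,\qquad\theta(0)=\min\{\theta^0,n\}.\tag{15}$$
Define $\mathcal T(\tilde\theta,\tilde\chi)=(\theta,\chi)$.

The functions $\alpha(\tau)$, $B(\chi,\tau)$ and, by (4), $\min\{R(\tau,z),n\}$ are bounded in $L^\infty$ independently of $(\tilde\theta,\tilde\chi)$. Also $\alpha(\tau)\ge c_0$. So $\theta$ ranges in a bounded subset of $\mathcal W$. By (10), $\chi$ ranges in a bounded subset of $L^\infty(0,T;H^1(\Gamma))\cap H^1(0,T;L^2(\Gamma))$. By (T3), $\mathcal T(Z)$ is relatively compact in $Z$.

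Now take a convergent sequence in $Z$. By Lemma 3, the corresponding $\chi$ converge. The three bounded functions above converge in measure, hence in $L^2$. Every weak limit point in $\mathcal W$ of the solutions of (15) therefore solves the limiting linear problem, whose solution is unique. Thus $\mathcal T$ is continuous, and Schauder's theorem gives a fixed point $(\theta,\chi)$.

**The truncation is inactive.** Let $i\in\{b,s\}$. At a point of $\Gamma$ where $\theta_i>\overline\theta$, the value $\tau_i=\overline\theta(t)$ is at least as large as every value of the other component of $\tau$ at time $t$. By (5), $B_i(\chi,\tau)\ge0$ there. Likewise $B_i(\chi,\tau)\le0$ where $\theta_i<\underline\theta$. Hence
$$\langle B(\chi,\tau),(\theta-\overline\theta)^+\rangle\ge0,\qquad\langle B(\chi,\tau),-(\underline\theta-\theta)^+\rangle\ge0.$$
Test (15) with these two functions and drop the nonnegative diffusion and exchange terms. Since $\overline\theta{}'=n$ and $\underline\theta'=-\kappa\underline\theta^2$, we get
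$$\frac12\frac d{dt}\|(\theta-\overline\theta)^+\|_2^2\le\int_X\big(\min\{R(\tau,z),n\}-n\big)(\theta-\overline\theta)^+\le0,$$
$$\frac12\frac d{dt}\|(\underline\theta-\theta)^+\|_2^2\le-\int_X\big(\min\{R(\tau,z),n\}+\kappa\underline\theta^2\big)(\underline\theta-\theta)^+\le0.$$
The last inequality uses (4) and the fact that $\tau=\underline\theta$ where $\theta<\underline\theta$. Both norms vanish at $t=0$. Hence $\tau=\theta$, and (15) is (14). ∎

## 5. Uniform estimates

Let $\theta_n$ and $z_n=(\mathbf u_n,\chi_n)$ be given by Lemma 4, and put $R_n=R(\theta_n,z_n)$. For $0<p\le\mu-1$ set
$$q=\tfrac12(\mu+1-p)\ge1,\qquad w_n=(1+\theta_n)^q.$$

**Lemma 5.** *The following sequences are bounded:*

- *$\theta_n$ in $L^\infty(0,T;L^1(X))\cap L^2(0,T;V)$;*
- *$z_n$ in $H^1(0,T;H)$, $\chi_n$ in $L^\infty(0,T;H^1(\Gamma))$, and $R_n$ in $L^1(X_T)$;*
- *$w_n$ in $L^2(0,T;V)$, for each $p\in(0,\mu-1]$.*

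*Proof.* Constants are independent of $n$ and $t$. Let $\phi:[0,\infty)\to[0,1]$ be Lipschitz and nondecreasing, and let $\Phi(s)=\int_0^s\phi$. Then $s\mapsto s\phi(s)$ is nondecreasing, so (6) gives $\langle B(\chi_n,\theta_n),\phi(\theta_n)\rangle\ge0$. Testing (14) with $\phi(\theta_n)$ yields
$$\int_X\Phi(\theta_n(t))+\int_0^t\!\!\int_X\alpha(\theta_n)\phi'(\theta_n)|\nabla\theta_n|^2\le\int_X\Phi(\theta^0)+\int_0^t\!\!\int_XR_n\,\phi(\theta_n).\tag{16}$$

Put $M(t)=1+\int_0^t\|\theta_n\|_2^2$. By (10) and the definitions of $g$ and $R$,
$$\|\nabla\chi_n(t)\|_2^2+\int_0^t\big(\|z_n'\|_H^2+\|R_n\|_1\big)\le CM(t).\tag{17}$$
Take $\phi=1$ in (16) and use (13). Since $E$ is bounded below,
$$\|\theta_n(t)\|_1\le C+\int_0^t\langle F,\partial_t\mathbf u_n\rangle\le CM(t)^{1/2}.\tag{18}$$
Next take $\phi(s)=1-(1+s)^{-p}$. Then $\alpha(s)\phi'(s)\ge c\,p\,(1+s)^{2q-2}$, so (16) and (17) give
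$$\int_0^t\|\nabla w_n\|_2^2\le C_pM(t).\tag{19}$$
For $p=\mu-1$ we have $q=1$, and (19) reads $\int_0^t\|\nabla\theta_n\|_2^2\le CM(t)$.

Since $V\Subset L^2(X)$, Ehrling's inequality holds for every $\rho>0$:
$$\|v\|_2^2\le\rho\|\nabla v\|_2^2+C_\rho\|v\|_1^2\qquad(v\in V).\tag{20}$$
Combining (18)–(20), we obtain
$$M(t)\le1+C\rho M(t)+CC_\rho\int_0^tM.$$
Choose $\rho$ with $C\rho\le\frac12$. Gronwall's lemma gives $M(T)\le C$.

This proves all the claims except the $L^2$ bound on $w_n$ itself. By (18) and Chebyshev's inequality, for every $N>1$ and a.e. $t$,
$$\|w_n\|_1\le N^q|X|+|\{1+\theta_n>N\}|^{1/2}\|w_n\|_2\le N^q|X|+CN^{-1/2}\|w_n\|_2.$$
Insert this into (20) with $\rho=1$ and take $N$ large. We get $\|w_n\|_2^2\le2\|\nabla w_n\|_2^2+C_p$, and (19) completes the proof. ∎

## 6. Proof of the theorem

**Step 1: compactness.** Fix $p\in(0,\mu-1]$ with $p<\frac13$. Since $\mu+1=2q+p$,
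$$\alpha(\theta_n)\nabla\theta_n=\omega(\theta_n)\nabla w_n,\qquad\omega(s):=q^{-1}\alpha(s)(1+s)^{1-q}\le C(1+s)^{q+p}.\tag{21}$$
By Hölder's inequality, the embedding $V\subset L^6(X)$ and Lemma 5,
$$\int_{X_T}(1+\theta_n)^{2q+2/3}\le\int_0^T\|w_n\|_6^2\,\|1+\theta_n\|_1^{2/3}\le C.$$
As $2q+\frac23>2(q+p)$, the sequence $\omega(\theta_n)$ is bounded in $L^r(X_T)$ for some $r>2$.

In particular, the fluxes (21) are bounded in $L^1(X_T)$. By Lemma 5 and the trace theorem, the sources and the exchange terms are bounded in $L^1$ too. So (14) bounds $\partial_t\theta_n$ in $L^1(0,T;W^{1,\infty}(X)^*)$.

By (T3), along a subsequence, $(\theta_n,\chi_n)\to(\theta,\chi)$ in $Z$ and almost everywhere, and $\theta_n(t)\to\theta(t)$ in $L^2(X)$ for a.e. $t$. The limit $\theta$ lies in $L^\infty(0,T;L^1(X))\cap L^2(0,T;V)$, and it satisfies (c) by Lemma 4. For every $p\in(0,\mu-1]$,
$$w_n\rightharpoonup w:=(1+\theta)^q\quad\text{in }L^2(0,T;V).$$

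**Step 2: the limit equations.** By Lemma 3, $z_n\to z:=S(g(\theta,\chi))$ in $H^1(0,T;H)$. In particular, the second component of $z$ is $\chi$. Lemmas 1 and 2 now give (1), (2), (13) and all the assertions on $\mathbf u,\chi,\zeta,\xi$.

Lemma 3 also gives $B(\chi_n,\theta_n)\to B(\chi,\theta)$ and $R_n\to R:=R(\theta,z)$ in $L^1$. Hence $\min\{R_n,n\}\to R$ in $L^1(X_T)$. By Vitali's theorem, $\omega(\theta_n)\to\omega(\theta)$ in $L^2(X_T)$. Therefore
$$\alpha(\theta_n)\nabla\theta_n\rightharpoonup\omega(\theta)\nabla w=\alpha(\theta)\nabla\theta\quad\text{in }L^1(X_T).$$
The equality is the chain rule for $\theta=w^{1/q}-1$, which is a Lipschitz function of $w\ge1$.

Integrate (14) in time and let $n\to\infty$. For a.e. $t$ and all $\varphi\in W^{1,\infty}(X)$,
$$\int_X\theta(t)\varphi=\int_X\theta^0\varphi+\int_0^t\Big(\int_XR\varphi-\int_X\alpha(\theta)\nabla\theta\cdot\nabla\varphi-\langle B(\chi,\theta),\varphi\rangle\Big).\tag{22}$$

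**Step 3: regularity of the flux.** For every $p\in(0,\mu-1]$,
$$\hat\alpha(\theta)+\alpha(\theta)|\nabla\theta|\le C(1+\theta)^p\,w\,(w+|\nabla w|).$$
Let $O$ be $\Omega$ or $\Gamma$, and suppose that $H^1(O)\subset L^m(O)$. We may take $m=6$ for $\Omega$ and any $m\in[6,\infty)$ for $\Gamma$. For small $p$, define $r$ by $\frac1r=p+\frac1m+\frac12$. By Hölder's inequality, the $L^r(O)$ norm of the right side is at most $C\|1+\theta\|_1^p\|w\|_V^2$, which is integrable in time.

Since $p$ can be arbitrarily small, $\hat\alpha(\theta)$ and $\alpha(\theta)\nabla\theta$ lie in $L^1(0,T;L^r(O))$ for all $r<\frac32$ if $O=\Omega$, and for all $r<2$ if $O=\Gamma$. Applying the chain rule to $\hat\alpha(\min\{\theta,N\})$ and letting $N\to\infty$ gives $\nabla\hat\alpha(\theta)=\alpha(\theta)\nabla\theta$. This proves the assertions on $\hat\alpha(\theta)$.

Since $W_\delta\subset C(\overline\Omega)\times C(\overline\Gamma)$, the time integrand in (22) defines an element of $L^1(0,T;W_\delta^*)$. By density, (22) holds for all $\varphi\in W_\delta$. We choose the representative of $\theta$ for which (22) holds at every $t$. Then $\theta\in W^{1,1}(0,T;W_\delta^*)$, $\theta(0)=\theta^0$, and (3) holds. This completes (b).

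**Step 4: the energy balance at every time.** We first check that $\theta(t)\in L^1(X)$ for every $t$. Take $\phi(s)=\min\{(s-N)^+,1\}$ in (16) and let $n\to\infty$. For a.e. $t$ and all $N\in\mathbb N$,
$$\int_X(\theta(t)-N-1)^+\le\int_X(\theta^0-N)^++\int_{X_T\cap\{\theta>N\}}|R|.$$
The right side is independent of $t$ and tends to $0$ as $N\to\infty$. By the Dunford–Pettis theorem, these $\theta(t)$ lie in a weakly compact set $K\subset L^1(X)$.

The set $K$ is then weak-$*$ compact in $W_\delta^*$, and the two topologies agree on it. Since $\theta$ is continuous with values in $W_\delta^*$, it stays in $K$ for every $t$ and is weakly continuous in $L^1(X)$. This completes (a).

Finally, take $\varphi=1$ in (22), and use (6) for the exchange term and (13) for the source. Subtracting the resulting identities at $t_2$ and $t_1$ gives (d). ∎

## 7. Nondifferentiable $\lambda$

Suppose only that $\lambda$ is Lipschitz and semiconcave, as literally stated in [1]. Its one-sided derivatives satisfy $\lambda'_+\le\lambda'_-$, with equality outside a countable set $\mathcal N$. The theorem then holds with $\lambda'(\chi)$ read as a measurable selection $\Lambda\in[\lambda'_+(\chi),\lambda'_-(\chi)]$.

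To see this, use a mollification $\lambda_n\to\lambda$ in the $n$-th problem of Lemma 4. Lemma 5 and Step 1 are unchanged, because their constants depend on $\lambda$ only through its Lipschitz constant. We need only replace the use of Lemma 3 in Step 2.

Along a subsequence, $\lambda_n'(\chi_n)\rightharpoonup^*\Lambda$ in $L^\infty(\Gamma_T)$. By semiconcavity, the pointwise limit points of $\lambda_n'(\chi_n)$ lie in $[\lambda'_+(\chi),\lambda'_-(\chi)]$. Hence so does $\Lambda$, and the convergence holds a.e. on $\{\chi\notin\mathcal N\}$. On $\{\chi\in\mathcal N\}$ we have $\chi_t=0$ a.e. It follows that $\partial_t\lambda(\chi)=\Lambda\chi_t$.

Let $g_n$ be the forcing in the $n$-th problem. Define $g$ with $\Lambda$ in place of $\lambda'(\chi)$, and put $z=S(g)$. The first component of $g_n-g$ tends to $0$ strongly, and the second weakly. Since $\chi_n$ converges strongly in $L^2(\Gamma_T)$, the integrals $\int_0^t(g_n-g,z_n-z)_H$ tend to $0$ for each $t$, and they are uniformly bounded. By (11) and Gronwall's lemma, $z_n(t)\to z(t)$ for every $t$.

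Moreover, $\lambda_n'(\chi_n)\partial_t\chi_n=\partial_t\lambda_n(\chi_n)\rightharpoonup\Lambda\chi_t$ in $L^2(\Gamma_T)$. Together with the strong convergence of $\theta_n$, this gives $\int_0^T(g_n,z_n')_H\to\int_0^T(g,z')_H$. Thus (12) holds, and $z_n'\to z'$ strongly.

Using again that $\chi_t=0$ a.e. on $\{\chi\in\mathcal N\}$, we get $\lambda_n'(\chi_n)\partial_t\chi_n\to\Lambda\chi_t$ strongly in $L^2(\Gamma_T)$. The conclusions of Lemma 3 follow, and the rest of the proof is unchanged. ∎
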